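# Monotone Critical Boundaries for Metastable Quantum Phase Transitions in a One-Dimensional Bose Gas

Claude

*Autonomous unpublished manuscript*

Ultracold bosons on a ring can be rotated and made to repel with almost any strength, and the Lieb-Liniger Hamiltonian which describes them is exactly solvable [1,2]. Carr, Kanamoto, and Ueda (CKU) found that the excited states of this system undergo a *metastable quantum phase transition* (QPT) [3,4]. Uniform superflow with winding number $J$ is protected by an energy barrier only within a window of rotation frequencies $\Omega$, and at the edge of that window it meets a branch of quantum solitons. For $N$ atoms with coupling $g$, Bogoliubov theory gives one critical line for each soliton number $j=1,2,\ldots$:

$$|\Omega-J|=\Omega_j^{\rm B}\equiv\tfrac12\sqrt{j^2+gN/\pi}. \tag{1}$$

CKU followed the line $j=1$ to the Tonks-Girardeau (TG) limit by solving the Bethe equations numerically for ten atoms. The window widened steadily with $g$, and Eq. (1) remained accurate well outside the mean-field regime $gN=\mathcal O(1)$.

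Later work has concentrated on the states involved. We now have finite-size expansions of the spectrum near the *yrast* line, the lowest energy at each angular momentum [5], a dynamical picture of the transition [6], and detailed studies of the solitons in yrast states [7–9]. Levels have been traced numerically as functions of $g$ [10], and much is known in the thermodynamic limit [11]. Bogoliubov's spectrum has been proved for regular potentials in and near the mean-field regime [12,13]. To our knowledge, however, the shape of the phase diagram has not been established for general $N$ and $g$. The obstacle is that a critical line is a *difference* of two energies. Both rise with $g$, and no variational principle says which rises faster.

We will show that, for every $N\ge2$ and $g>0$, the uniform superflows have a strictly smaller interaction energy than every other Bethe state. Each level therefore crosses each superflow level at most once as $g$ increases, and we determine exactly which levels do. All the critical lines exist at every coupling, never meet, and move strictly outward, so the transition is never re-entrant. We then locate the boundary $j=1$. Equation (1) holds with a relative error controlled by $g/N$ alone, which extends its range from $g\sim1/N$ to all $g\ll N$. Replacing the Bogoliubov sound velocity by the exact one gives a formula valid uniformly from the ideal gas to the TG limit.

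Our main new tool is a three-body inequality, which shows that the interaction energy increases with every spacing between quasi-momenta. The treatment is entirely analytical.

## 1. Fundamental Considerations

In the units of [3], the Hamiltonian in the rotating frame is

$$\hat H(\Omega)=\sum_{i=1}^N(-\mathrm i\,\partial_{\theta_i}-\Omega)^2+g\sum_{i<m}\delta(\theta_i-\theta_m),\qquad 0\le\theta_i<2\pi .$$

We put $c=g/2$ and define

$$\vartheta(x)=\frac1\pi\arctan\frac xc,\qquad K(x)=\vartheta'(x)=\frac{c}{\pi(c^2+x^2)},\qquad \varphi(x)=\frac1\pi\arctan\frac cx\quad(x>0).$$

We take the following from the Bethe ansatz [1,14,15]. There is an orthogonal basis of eigenstates labeled by the integer vectors $n$ with $n_1\le\dots\le n_N$. The quasi-momenta of such a state are the unique real solution of

$$k_i+\sum_m\vartheta(k_i-k_m)=I_i\equiv n_i+i-\tfrac{N+1}2 . \tag{2}$$

Its angular momentum is $L=\sum n_i$, its energy at rest is $E_n=\sum k_i^2$, and its energy in the rotating frame is $E_n(\Omega)=E_n-2\Omega L+N\Omega^2$.

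Equation (2) is the stationarity condition of a strictly convex function [14]. It therefore also has a unique solution for *real* nondecreasing $n$, analytic in $n$ and $c$. This solution satisfies $k_1<\dots<k_N$, because $x+\sum_m\vartheta(x-k_m)$ increases with $x$.

Adding an integer $J$ to every $n_i$ is a Galilean boost, $E_{n+J}(\Omega)=E_n(\Omega-J)$. The constant labels are the center-of-mass rotation (CMR) states, which are the many-body version of uniform superflow. Their energy is $E_0+N(J-\Omega)^2$, where $E_0$ belongs to $n=0$.

For a vector $w$ we write $w_{im}=w_m-w_i$, and we abbreviate $K_{im}=K(k_{im})$ and $\varphi_{im}=\varphi(k_{im})$. An array $F_{im}$, $i<m$, has a divergence

$$(\operatorname{div}F)_p=\sum_{i<p}F_{ip}-\sum_{m>p}F_{pm},\qquad \langle w,\operatorname{div}F\rangle=\sum_{i<m}F_{im}w_{im}.$$

Since $\vartheta=\frac12-\varphi$ for $x>0$, Eq. (2) is equivalent to

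$$k=n+\operatorname{div}\varphi . \tag{3}$$

The Jacobian of Eq. (2) is the Gaudin matrix $1+\Delta$, where $(\Delta w)_i=\sum_mK_{im}(w_i-w_m)$ is symmetric and positive semidefinite. Let

$$R=(1+\Delta)^{-1},\qquad v=Rk,\qquad u=k-v=\Delta v .$$

Then $2v_i$ are the finite-size effective velocities [16]. Differentiating Eq. (2) along a path $n(t)$ gives

$$\dot k=R\dot n,\qquad \dot E=2\langle v,\dot n\rangle. \tag{4}$$

Differentiating with respect to $c$, and using $c\,\partial_c\vartheta(x)=-xK(x)$, gives $c\,\partial_ck=R\Delta k=u$. Hence

$$g\,\partial_gE_n=2C(k),\qquad C(k)\equiv\langle k,(1-R)k\rangle . \tag{5}$$

By the Hellmann-Feynman theorem, $2C$ is the interaction energy. At fixed $g$ it is proportional to the local pair correlation and to Tan's contact.

## 2. Ordering the Velocities: The Gaudin Matrix

We first need an ordering property, of the kind known for Markov chains as stochastic monotonicity [17].

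**Lemma 1.** *Let $k_1<\dots<k_N$ be arbitrary. If $w$ is nondecreasing and not constant, then $Rw$ is strictly increasing.*

To prove this, let $y_p=w_{p+1}-w_p$ be the spacings of $w$. The spacings of $\Delta w$ are $Ay$, for a matrix $A$ whose off-diagonal entries are

$$A_{ip}=-\sum_{m>p}(K_{i+1,m}-K_{im})\quad(p>i),\qquad A_{ip}=-\sum_{m\le p}(K_{im}-K_{i+1,m})\quad(p<i).$$

These are negative, since $K(x)$ decreases with $|x|$. Thus $e^{-tA}$ has positive entries for $t>0$. The matrix $A$ represents $\Delta$ modulo constant vectors, so its eigenvalues are nonnegative. Consequently $(1+A)^{-1}=\int_0^\infty e^{-t}e^{-tA}dt$ has positive entries, and this is the matrix that maps the spacings of $w$ to those of $Rw$. ∎

In particular, $v_1<\dots<v_N$. We will use three further consequences.

(i) If $n'-n$ is nondecreasing and not constant, then by Eq. (4) every spacing $k_{i+1}-k_i$ strictly increases along the segment from $n$ to $n'$.

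(ii) The energy is strictly convex in $n$. Along a straight line $\ddot k=-R\dot\Delta\dot k$, so

$$\ddot E=2|\dot k|^2-2\sum_{i<m}K'(k_{im})\,\dot k_{im}^2\,v_{im}>0 .$$

(iii) For $0\le L\le N$, the yrast state is Lieb's type II state $n^*=(0,\dots,0,1,\dots,1)$ with $L$ ones. This is the usual identification [3–5], and we check it only because we rely on it. Any label with sum $L$ obeys

$$\sum_{i>r}n_i\ge\min(L,N-r)=\sum_{i>r}n_i^*,$$

as one sees by treating $n_{r+1}\ge1$ and $n_{r+1}\le0$ separately. Along the segment from $n^*$ to $n\neq n^*$, summation by parts then gives $\dot E=2\sum_r(v_{r+1}-v_r)\sum_{i>r}(n_i-n_i^*)>0$.

## 3. Comparing Interaction Energies: A Three-Body Inequality

We now come to our main result.

**Theorem 1.** *If $n'-n$ is nondecreasing and not constant, then $\partial_gE_{n'}>\partial_gE_n$ for every $g>0$. In particular, the CMR states have strictly the smallest interaction energy of all Bethe states.*

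The function $C(k)$ in Eq. (5) is defined for any ordered $k$ and depends only on the spacings. By (i), it suffices to show that $C$ increases with each spacing.

Fix $r$, and let $\partial_r$ denote the derivative under a common shift of $k_{r+1},\dots,k_N$. We write $\sum'$ for the sum over pairs $i\le r<m$, which straddle the cut at $r$. Define

$$F_{im}=K_{im}v_{im}>0,\qquad\text{so that}\qquad u=\operatorname{div}F .$$

Using $\partial_rR=-R(\partial_r\Delta)R$ and $K'(x)=-(2\pi x/c)K(x)^2$, we find

$$\partial_rC=2\sum_{m>r}u_m+\sum{}'K'(k_{im})v_{im}^2=2\sum{}'F_{im}-\frac{2\pi}c\sum{}'k_{im}F_{im}^2 .$$

We now substitute

$$\frac1{F_{im}}=\frac\pi c\,\frac{c^2+k_{im}^2}{v_{im}} \tag{6}$$

and $k_{im}=v_{im}+u_{im}$, to obtain

$$\partial_rC=\frac{2\pi}c\sum{}'F_{im}^2\,\frac{c^2+u_{im}^2}{v_{im}}+\frac{2\pi}c\sum{}'F_{im}^2\,u_{im}. \tag{7}$$

The first sum is positive by Lemma 1. The terms of the second have no definite sign, so they cannot be treated pair by pair. They can, however, be regrouped into triples.

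**Lemma 2.** *Suppose that $F_{im}>0$ and that*

$$\frac1{F_{im}}\le\frac1{F_{ip}}+\frac1{F_{pm}}\qquad\text{for all } i<p<m. \tag{8}$$

*Then $u=\operatorname{div}F$ satisfies $\sum'F_{im}^2u_{im}\ge2\sum'F_{im}^3$ for every $r$.*

The pair $(i,m)$ itself contributes $2F_{im}$ to $u_{im}$, which produces the right-hand side. Every remaining term involves a third particle.

Consider a triple $i<p<m$, and put $(F_1,F_2,F_3)=(F_{ip},F_{pm},F_{im})$. Within this triple, the third particle contributes $F_3-F_2$ to $u_{ip}$, $F_3-F_1$ to $u_{pm}$, and $F_1+F_2$ to $u_{im}$.

If $i\le r<p$, the straddling pairs are $(i,p)$ and $(i,m)$. The triple then contributes

$$F_1^2(F_3-F_2)+F_3^2(F_1+F_2)=(F_1+F_3)\,F_1F_2F_3\Big(\frac1{F_1}+\frac1{F_2}-\frac1{F_3}\Big)\ge0 .$$

If $p\le r<m$, we obtain the same expression with $F_1$ and $F_2$ exchanged. A triple lying on one side of the cut contributes nothing. ∎

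Equality in (8) gives the familiar cancellation of three-body terms in the inverse-square model [18]. For the array (6), condition (8) follows from $v_{im}=v_{ip}+v_{pm}$, with both parts positive, together with the Cauchy-Schwarz inequality:

$$\frac{c^2}{v_{ip}+v_{pm}}\le\frac{c^2}{v_{ip}}+\frac{c^2}{v_{pm}},\qquad \frac{(k_{ip}+k_{pm})^2}{v_{ip}+v_{pm}}\le\frac{k_{ip}^2}{v_{ip}}+\frac{k_{pm}^2}{v_{pm}} .$$

Both sums in Eq. (7) are therefore positive, and Theorem 1 follows. ∎

As one consequence, no mixture of Bethe states, thermal or otherwise, has a smaller contact than the ground state at the same $N$ and $g$.

## 4. The Phase Diagram at All Couplings: Level Crossings

Theorem 1 determines the crossings of every level with every CMR level, once we know the two ends of the coupling range.

Equation (3) and $x\varphi(x)\le c/\pi$ give

$$|k-n|^2=\sum_{i<m}\varphi_{im}(k_{im}-n_{im})\le\frac{cN(N-1)}{2\pi},$$

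so $k\to n$ as $g\to0$. Taking the inner product of Eq. (2) with $k$ gives $|k|\le|I|$, and hence $k\to I$ as $g\to\infty$. In this second limit $E_n-E_0\to\sum n_i^2+\sum_{i<m}n_{im}$.

It follows that, for every nonconstant $n$, the excitation energy $E_n-E_0$ increases strictly with $g$ and sweeps out the interval

$$\sum_in_i^2<E_n-E_0<\sum_in_i^2+\sum_{i<m}(n_m-n_i). \tag{9}$$

CKU locate their critical lines at the point where a Bogoliubov quasiparticle energy changes sign. The exact counterpart of a quasiparticle of angular momentum $j$ is the type I state $(0,\dots,0,j)$. We accordingly define

$$\Omega_j(g)=\frac{E_{(0,\dots,0,j)}-E_0}{2j}.$$

In the rotating frame, the states $(J,\dots,J,J+j)$ and $(J-j,J,\dots,J)$ lie above the CMR state $J$ by $2j[\Omega_j\mp(\Omega-J)]$. For $j=1$ they are its two neighbors on the yrast line, by (iii).

Thus the superflow is a strict local minimum of the yrast line precisely when $|\Omega-J|<\Omega_1$. This threshold is what we mean by the critical boundary.

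**Theorem 2.** *For every $N\ge2$:*

*(a) At fixed $\Omega$, a non-CMR level $n$ meets the CMR level $J$ at some $g\in(0,\infty)$ if and only if*

$$0<N(J-\Omega)^2-\sum_i(n_i-\Omega)^2<\sum_{i<m}(n_m-n_i).$$

*The crossing is then unique and transversal, and the level $n$ is the higher one at larger $g$.*

*(b) Each $\Omega_j(g)$ is analytic, has positive derivative, and maps $(0,\infty)$ onto $\big(j/2,\,(j+N-1)/2\big)$. At every coupling, $\Omega_1<\Omega_2<\cdots$.*

*(c) For $1-\Omega_1<\Omega<\Omega_1$, the superflows $J=0$ and $J=1$ are both strict local minima of the yrast line. The barrier between them, measured from either one, increases strictly with $g$. This window is nonempty for every $g>0$.*

Part (a) is Theorem 1 combined with Eq. (9), written in the rotating frame. The first sentence of (b) is the case $n=(0,\dots,0,j)$. The ordering of the lines holds because $E_{(0,\dots,0,t)}-E_0$ vanishes at $t=0$ and is strictly convex in $t$ by (ii). In (c), the barrier is the largest of $N-1$ energy differences, each strictly increasing in $g$, and $\Omega_1>1/2$ by (b). ∎

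In particular, a superflow with $\frac12<|\Omega-J|<\frac N2$ has exactly one critical coupling, above which it remains a local minimum. For $|\Omega-J|\ge N/2$, no repulsion can stabilize it.¹

## 5. Locating the Critical Boundary: Validity of Bogoliubov Theory

We next compare the exact lines with Eq. (1). The relevant parameter turns out to be $\lambda=g/N$, which is Lieb's dimensionless coupling divided by $\pi$.

**Theorem 3.** *For all $N\ge2$, $g>0$, and $j\ge1$,*

$$\Omega_j\ge(1-2\lambda^{1/4})\,\Omega_j^{\rm B},\qquad \Omega_1\le(1+4\lambda^{1/2})\,\Omega_1^{\rm B}.$$

Some restriction on $\lambda$ is necessary for Eq. (1) to hold, since Theorem 2(b) gives $\Omega_1/\Omega_1^{\rm B}<\sqrt{\pi/\lambda}$.

**Spacing of the quasi-momenta.** Both bounds use a lower bound on the smallest spacing $d=k_{i+1}-k_i$. Spacing bounds of a related kind appear in [19].

Subtract Eq. (2) at $i$ from Eq. (2) at $i+1$. Since $K$ decreases with distance and all spacings are at least $d$, the terms $m\le i$ add up to at most $\vartheta(id)$. The other terms add up to at most $\vartheta((N-i)d)$. Concavity of $\vartheta$ gives $1\le d+2\vartheta(Nd/2)$, that is, $d\ge2\varphi(Nd/2)$.

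The elementary inequality

$$\varphi(x)\ge\frac{c}{\pi(x+c)} \tag{10}$$

then yields $c/d\le\frac12\pi c+\frac12\sqrt{\pi cN}$. For $\lambda\le1$ this is at most $2\sqrt{cN}$.

Now introduce the two even functions

$$\sigma(x)=\frac{c^2}{c^2+x^2},\qquad \beta(x)=\int_0^1\frac{c^2\xi^2\,d\xi}{c^2\xi^2+x^2},\qquad \beta(0)=1,$$

and note that $x\varphi(x)=\frac c\pi[1-\beta(x)]$. Both functions decrease on $x>0$, where their integrals are $\pi c/2$ and $\pi c/4$. Comparing sums with integrals, we obtain for $\lambda\le1$

$$\sum_{m>i}\sigma(k_{im})\le b,\qquad \sum_m\beta(k_{im})\le1+b,\qquad b\equiv\pi\sqrt{cN}. \tag{11}$$

**Lower bound.** We may assume $\lambda\le1/16$, as the bound is otherwise trivial. Take $n=(0,\dots,0,j)$ and let $z=k_N$. Equation (3) gives

$$E_n=jz+\sum_{i<m}k_{im}\varphi(k_{im}).$$

The function $x\varphi(x)$ is increasing, and by (i) all spacings exceed those of the ground state. The last sum therefore exceeds $E_0$, and so $2\Omega_j\ge z$.

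To bound $z$ we use a resolvent, as in the derivation of the semicircle law for weakly coupled bosons [20]. Let

$$s^2=c\big(1+\sqrt{cN}\big),\qquad h_i=\frac1{z+s-k_i},\qquad Y=\frac c\pi\sum_{i<N}h_i .$$

Multiply the $i$th component of Eq. (3) by $h_i$ and sum over $i<N$. With $k_ih_i=(z+s)h_i-1$ and $h_m-h_i=k_{im}h_ih_m$, the result is the exact identity

$$\frac{g(N-1)}\pi=2(z+s)Y-Y^2+\frac{c^2}{\pi^2}\sum_{i,m<N}\beta(k_{im})h_ih_m+\frac{2c}\pi\sum_{i<N}\varphi_{iN}h_i .$$

The last component of Eq. (3) reads $\sum_{i<N}\varphi_{iN}=z-j$. Since $s\ge c$, Eq. (10) implies $Y\le z-j$. We may therefore replace $Y$ by $z-j$ in $2(z+s)Y-Y^2$, which is increasing in that range.

By Eq. (11) and $h_i\le1/s$, the remaining two terms total at most

$$(z-j)\,\frac{c(3+b)}{\pi s}\le(z-j)\,s .$$

Thus $g(N-1)/\pi\le(z-j)(z+j+3s)$. Completing the square, with $z_{\rm B}=2\Omega_j^{\rm B}$, we find

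$$z\ge\sqrt{z_{\rm B}^2-g/\pi}-\tfrac32s\ge z_{\rm B}-\frac g{\pi z_{\rm B}}-\tfrac32s .$$

Finally, put $\Gamma=gN/\pi$, so that $z_{\rm B}^2\ge1+\Gamma$. Then

$$\frac g\pi=\sqrt{\frac{\lambda\Gamma}\pi}\le0.29\,\lambda^{1/2}z_{\rm B}^2,\qquad s^2=\frac{\sqrt{\pi\lambda}}2\Big(\sqrt\Gamma+\sqrt{\tfrac\pi2}\,\Gamma\Big)\le\tfrac43\lambda^{1/2}z_{\rm B}^2 .$$

Hence $z/z_{\rm B}\ge1-\sqrt3\,\lambda^{1/4}-0.29\,\lambda^{1/2}\ge1-2\lambda^{1/4}$.

**Upper bound.** Here we start from the third-moment sum rule [21], which we rederive for the contact interaction. Let $\Psi$ be the real normalized ground state at $\Omega=0$, with kinetic energy $T$ and interaction energy $W=2C$. Define

$$\Phi=\Big(\sum_i\sin\theta_i\Big)\Psi,\qquad m_a=\langle\Phi,(\hat H-E_0)^a\Phi\rangle .$$

The state $\Phi$ contains only $L=\pm1$, so (iii) implies $4\Omega_1^2\le m_3/m_1$. Direct calculation gives $m_1=N/2$ and

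$$(\hat H-E_0)\Phi=-2D\Psi,\qquad D=\sum_i\big(\cos\theta_i\,\partial_{\theta_i}-\tfrac12\sin\theta_i\big).$$

Let $\chi$ be the time-$\tau$ flow of the vector field $\cos\theta$ on the circle. The operator $D$ generates the unitary deformation

$$\Psi_\tau=\Psi(\chi(\theta_1),\dots,\chi(\theta_N))\prod_i\chi'(\theta_i)^{1/2}.$$

The flow preserves the cyclic order of the particles, and $\Psi$ is smooth up to the boundary of each ordered sector. Hence $\Psi_\tau$ depends smoothly on $\tau$ in the form domain, and its energy is $E_0+\tau^2m_3/4+\mathcal O(\tau^3)$.

We can also compute this energy by a change of variables. Translation invariance of $\Psi$ gives

$$T\,\overline{\chi'^3}+W\,\overline{\chi'^2}+\frac N4\,\overline{\chi''^2/\chi'},$$

where the bar is the average over the circle. Since $\overline{\chi'}=1$ and $\chi'=1-\tau\sin\theta+\mathcal O(\tau^2)$, the coefficient of $\tau^2$ is $(3T+W)/2+N/8$. Therefore

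$$4\Omega_1^2\le1+\frac4N(3T+W). \tag{12}$$

We estimate the right-hand side from the Bethe equations. By Eq. (5),

$$3T+W=3E_0-4C=4\langle k,v\rangle-|k|^2\le4|v|^2 .$$

In the ground state $k=\operatorname{div}\varphi$, and so

$$\langle k,v\rangle=\sum_{i<m}\varphi_{im}v_{im}\le\sum_{i<m}\frac{\varphi_{im}^2}{4K_{im}}+\sum_{i<m}K_{im}v_{im}^2 .$$

The last sum equals $\langle k,v\rangle-|v|^2$. It follows that $3T+W\le\sum_{i<m}\varphi_{im}^2/K_{im}$.

Now $\varphi^2/K=(c/\pi)(\arcsin\sqrt\sigma)^2/\sigma$. The function $(\arcsin\sqrt\sigma)^2/\sigma$ has positive Taylor coefficients and runs from $1$ to $\pi^2/4$ on $0\le\sigma\le1$. By convexity it is at most $1+\frac32\sigma$. For $\lambda\le1$, Eqs. (11) and (12) give

$$4\Omega_1^2\le1+\frac{g(N-1)}\pi\Big(1+\frac{3b}N\Big),\qquad \frac{3b}N=3\pi\sqrt{\lambda/2}<8\lambda^{1/2}.$$

For $\lambda>1$, using $\sigma\le1$ replaces the parenthesis by $5/2$. In both cases the upper bound of Theorem 3 follows. ∎

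## 6. One Formula for All Regimes: The Continuum Limit

It remains to cover $g\gtrsim N$. Let $\hat\vartheta(y)=\pi^{-1}\arctan(2y/\lambda)$ and $\hat K=\hat\vartheta'$. On $-\frac12\le x\le\frac12$, consider the equations

$$q(x)+\int\hat\vartheta\big(q(x)-q(x')\big)\,dx'=\iota(x), \tag{13}$$

$$V(x)+\int\hat K\big(q(x)-q(x')\big)\big[V(x)-V(x')\big]dx'=q(x). \tag{14}$$

Define $\nu(\lambda)=2V(\frac12)$ for the choice $\iota(x)=x$. These are the Lieb-Liniger equations for the ground state and its group velocity, written in terms of the quantile function $q$. Thus $N\nu$ is the exact sound velocity [2,11], and $1/\nu$ is the Luttinger parameter.

**Theorem 4.** *For all $N\ge2$ and $g>0$, we have $|\Omega_1-N\nu/2|\le\frac32+3\lambda^{-2}$. Moreover, as $N\to\infty$,*

$$\Omega_1=\tfrac12\sqrt{1+N^2\nu(g/N)^2}\;\big[1+\mathcal O(N^{-1/11})\big]$$

*uniformly in $0<g<\infty$.*

Add $Mq$ to both sides of Eq. (13), with $M=\max\hat K$. This turns the equation into a fixed-point problem which contracts the supremum norm by the factor $M/(1+M)$. Hence $q$ exists, is unique, and changes by no more than $\iota$ does. The same argument applies to the linear equation (14), with $q$ as its source. For $\iota(x)=x$ we conclude that $\|V\|\le\|q\|\le\frac12$.

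Now take $n=(0,\dots,0,t)$ with $0\le t\le1$, and divide the interval into $N$ equal cells. The step functions $q^N=k_i/N$ and $V^N=v_i/N$ solve Eqs. (13) and (14) exactly, with source $\iota=I_i/N$. This source differs from $x$ by at most $3/(2N)$, and therefore $\|q^N-q\|\le3/(2N)$.

Since $|\hat K'|\le\lambda^{-2}$, the two kernels in Eq. (14) differ by at most $3\lambda^{-2}/N$. Subtracting the two versions of that equation gives

$$\|V^N-V\|\le\frac{3/2+3\lambda^{-2}}N .$$

By Eq. (4), $\Omega_1=\int_0^1v_N\,dt$. This proves the first statement.

Letting $N\to\infty$ at fixed $\lambda$ in Theorems 2 and 3, we see that $\nu$ is nondecreasing and that $\nu=\sqrt{\lambda/\pi}\,[1+\mathcal O(\lambda^{1/4})]$ for small $\lambda$. Put $\lambda_0=N^{-4/11}$ and split the range of couplings there.

For $\lambda\le\lambda_0$, both $\Omega_1$ and $\frac12\sqrt{1+N^2\nu^2}$ equal $\Omega_1^{\rm B}[1+\mathcal O(\lambda_0^{1/4})]$. For $\lambda\ge\lambda_0$, they differ by at most $2+3\lambda_0^{-2}$, while $N\nu$ is at least a constant times $N\lambda_0^{1/2}$. In both cases the relative error is $\mathcal O(N^{-1/11})$. ∎

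## 7. Conclusions and Outlook

We have shown that increasing the repulsion raises every non-CMR level of the ring relative to the uniform superflows. This gives the metastable QPT of [3,4] an infinite, ordered family of critical lines at every particle number, none of them re-entrant, together with an explicit rule for all crossings with superflow levels. Bogoliubov theory locates the first line whenever $g\ll N$, in keeping with the numerical agreement found by CKU. The same square-root form, with the exact sound velocity, holds asymptotically at all couplings.

Theorem 1 also has a geometric reading. Once the center of mass is removed, $\hat H$ becomes the Laplacian on a simplex with a Robin boundary condition, and its eigenvalues are $E_n-L^2/N$ [22]. Every gap above the lowest eigenvalue of these simplices therefore increases with the Robin parameter. Smits raised this question for the first gap of convex domains, and it is known for intervals, which is our case $N=2$, and for rectangular boxes [23].

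Several points are not settled here. We do not expect the exponents $1/4$ and $1/11$ to be optimal, and for $j\ge2$ our comparison with Eq. (1) is one-sided. CKU observed numerically that the Bogoliubov boundary lies outside the exact one, whereas we bound the difference without fixing its sign. By Eq. (12), the inequality $3T+W\le gN^2/4\pi$ would suffice for that. Finally, our argument relies on integrability. Does the superflow still have the smallest interaction energy in spinor gases, or when a dipolar tail is added to the contact interaction?

---

¹ In the TG limit CKU treat $L$ as a continuous variable and obtain the boundary $(N+1)/2$. Keeping $L$ an integer gives $N/2$.
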